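\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{A multiplicity estimate with dilations and approximation measures for zeta values}
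\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from below the distance from the point $(1,\zeta(3),\zeta(5),\ldots,\zeta(a))$ to algebraic varieties. The bound is explicit, and the height occurs with an asymptotically optimal exponent. It applies to varieties of bounded dimension whose degree is at most a constant times $a/\log a$, and to rational linear subspaces whose dimension is at most a constant times $(a/\log a)^{2/3}$. The same holds for values of $L$-series with periodic coefficients. This replaces Fischler's logarithmic dimension bound with a measure that covers both linear and polynomial relations. The proof combines a multiplicity estimate for many dilates of polylogarithms with Zhang's inequality on successive minima.
\end{abstract}

\noindent MSC 2020: 11J82 (Primary); 11J72, 11M06, 11G50 (Secondary).

\section{Introduction}

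A lower bound for the dimension of the $\Q$-span of some numbers says that the point they define lies on no rational subspace of small dimension. In this paper we ask, for odd zeta values and values of $L$-series, how close this point can come to such a subspace, or to an algebraic variety.

The first dimension bound for odd zeta values is due to Ball and Rivoal \cite{BR}, and Nishimoto \cite{Nis} extended it to Dirichlet series with periodic coefficients. Let $f\neq0$ have period $N$, let $p\in\{0,1\}$, and put $L(f,s)=\sum_{m\geq1}f(m)m^{-s}$. Using a generalization of Shidlovsky's lemma, Fischler \cite{F1} proved
\begin{equation}\label{eqF}
\dim_\Q\Span_\Q\{L(f,s),\ 2\leq s\leq a,\ s\equiv p \bmod 2\}\geq\frac{1+o(1)}{N+\log2}\log a ,
\end{equation}
together with a twisted version which corresponds to a function of period $2N$. He removed the dependence on $N$ in \cite{F2}, and reached $0.21\sqrt{a/\log a}$ for odd zeta values in \cite{F3}. Mistiaen \cite{Mis} obtained the same order of magnitude for Dirichlet characters. For the number of irrational values, see \cite{FSZ,LY,FLSZ}.

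In December 2026, OpenAI \cite{OAI} announced, with a Lean development, the algebraic independence of the numbers $L(\chi,s)$ with $\chi$ primitive, $s\geq2$ and $\chi(-1)=(-1)^{s-1}$. We know this work only through the statements quoted in \cite{Xiang,Li}, and we do not use it. These statements are qualitative: they show that the distances studied below are non-zero, but give no lower bound for them.

Irrationality measures are available for $\zeta(3)$ \cite{RV} and for $\zeta(5)$ \cite{Fau,NG}. For large $a$, the best tool we know of is the family of linear forms of \cite{F3}. Their rate of decay is about $\sqrt{a/\log a}$ times the rate of growth of their coefficients. Siegel's determinant argument can therefore reach subspaces of dimension $\delta$, defined over fields of degree $d$, only as long as $d\delta\ll\sqrt{a/\log a}$. For Hurwitz zeta values of fixed weight, Li \cite{Li} has a bound of the same square-root strength on the exponent of simultaneous approximation.

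\bigskip

We equip $\C^M$ with its usual Hermitian norm. For $\theta\neq0$ and a subspace $U$ we let $\dist(\theta,U)=\min_{x\in U}\|\theta-x\|/\|\theta\|$. If $U$ is defined over a number field, $H(U)\geq1$ is the absolute height of its Pl\"ucker point, with Hermitian norms at the infinite places (see \cite{Sch}). For odd $a\geq3$ we put
$$\theta_a=(1,\zeta(3),\zeta(5),\ldots,\zeta(a))\in\C^M,\qquad M=(a+1)/2 .$$
In the next three theorems, $C$ is an effectively computable absolute constant and $\eps$ is any real number in $(0,1]$.

\begin{Th}\label{thlin}
Let $U\subset\C^M$ be a subspace of dimension $\delta\geq1$, defined over a number field of degree $d$. If $d\,\delta^{3/2}\leq\eps^2a/(C\log a)$, then
$$\dist(\theta_a,U)\geq e^{-a^3}H(U)^{-(1+\eps)d}.$$
\end{Th}

For instance, let $\beta_3,\beta_5,\ldots,\beta_a$ lie in a number field of degree $d\leq\eps^2a/(C\log a)$, and let $H$ be the height of $(1:\beta_3:\cdots:\beta_a)$. Then $\max_s|\zeta(s)-\beta_s|\geq e^{-a^3}H^{-(1+\eps)d}$.

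The exponent $(1+\eps)d$ cannot be replaced with $d$, whatever the constant factor. Indeed, over any real field of degree $d$, Minkowski's theorem yields lines $U$ for which $\dist(\theta_a,U)H(U)^d$ is arbitrarily small. Adding coordinate vectors to $U$ raises its dimension, and increases neither its height nor its distance to $\theta_a$.

\bigskip

Our second result deals with polynomial relations. If $Z$ is a projective variety over $\Q$, we denote by $h(Z)\geq0$ its height with respect to the Fubini--Study metric \cite{BGS}. It is not divided by the degree, so that $h(Z)=d\log H(z)$ if $Z$ consists of the $d$ conjugates of a point $z$.

\begin{Th}\label{thvar}
Let $Z\subset\P^{M-1}$ be an irreducible variety over $\Q$, of dimension $t$ and degree $D$. If $(t+1)^2D\leq\eps^2a/(C\log a)$, then every point $z\in Z(\C)$, seen as a line in $\C^M$, satisfies
$$\dist(\theta_a,z)\geq e^{-a^3-(1+\eps)h(Z)}.$$
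\end{Th}

The range for the degree is almost linear in $a$. For comparison, the point $(1,\zeta(2),\ldots,\zeta(2m))$ lies on a curve of degree $m$ defined over $\Q$.

Theorem \ref{thlin} also gives a linear independence measure for many odd zeta values.

\begin{Th}\label{thmes}
For every $X\geq1$ there is a set $I$ of $\lfloor(a/(C\log a))^{2/3}\rfloor$ odd integers between $3$ and $a$ such that
$$\Big|y_1+\sum_{s\in I}y_s\zeta(s)\Big|\geq e^{-2a^3}X^{-a}$$
for all integers $y_1$ and $y_s$ ($s\in I$), not all zero, of absolute value at most $X$.
\end{Th}

These are special cases of Theorem \ref{thmain} in \S\ref{secmain}, which concerns periodic functions $f$ and subvarieties of Grassmannians. It contains a strengthening of \eqref{eqF} over any number field (Corollary \ref{cordim}).

Our results fall short of what is expected, namely that $\dist(\theta_a,U)\gg H(U)^{-M/(M-\delta)-\eps}$ for rational subspaces of every dimension $\delta<M$. In particular we get no measure for a prescribed value $\zeta(s)$, and the set $I$ in Theorem \ref{thmes} may depend on $X$. When $d$ and $\delta$ are bounded, the order of magnitude of $\eps$ in Theorem \ref{thlin} is the one that \cite{F3} would give.

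\bigskip

Several ideas of the proof come from earlier work. From \cite{F3} we take the use of many derivatives of a rational function, the small denominators obtained by killing polynomial parts, and the recombination of remainders with powers of a logarithm. Summing a rational function over several lattices, as we do with dilations, goes back to \cite{Zud,FSZ,LY}, where it serves to eliminate zeta values. Here it serves to make a linear map injective. The multiplicity estimate is proved with a Wronskian, in the tradition of \cite{BB,F1}. The criterion we use is close in spirit to Bost's slope inequality \cite{Bost} and to the criteria with multiplicities of Laurent and Roy \cite{LR}. It is extended to positive dimension by a theorem of Zhang \cite{Zh1,Zh2}.

We outline the argument for $\zeta$ in \S\ref{secout} and prove the multiplicity estimate in \S\ref{seczero}. The general theorem is stated and proved in \S\ref{secdio}.

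\section{Outline of the proof for odd zeta values}\label{secout}

This section is only a guide, and nothing later depends on it. Let $n$ be large, and let $V$ be the space of rational functions $R$ that vanish at infinity and have poles of order at most $a/2$ at the integers of $[-n,n]$. Its dimension is about $an$. Consider the series
$$\sum_{m>4kn}(-1)^mB(m)R^{(q)}(m/k),$$
where $q<a/2$, $k$ is even, and $B$ is an integer-valued polynomial of degree at most $T$ vanishing at the integers of $[-4kn,4kn]$. Combined with its reflection under $m\mapsto-m$, this series gives a linear form in the odd zeta values with rational constant term. We collect all these forms in a linear map $\cA$ defined on $V\otimes\C^M$. After clearing denominators, its entries are integers of size $e^{O(T\log a)}$.

If $R$ vanishes to order $\nu>T+1$ at infinity, then $\cA(R\otimes\theta_a)$ gains a factor $2^{-\nu}$. Suppose that $U$ lies at distance $2^{-\nu}$ from $\theta_a$, with $\nu$ about $\eps an$. Then the restriction of $\cA$ to $V\otimes U$ has at least $\dim V-\nu$ very small singular values. If this restriction is injective, the product formula gives roughly
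$$(1-\eps)\,\nu\log2\leq d\log H(U)+O(d\delta T\log a).$$

So we want injectivity with $T$ as small as possible. With a single value of $k$, counting dimensions forces $T\gg\delta n$. With $J$ values of $k$ there are about $aJT$ linear forms, while the zeros imposed on $B$ require $T\gg Jn$. The best choice is $J\approx\sqrt\delta$ and $T\approx\sqrt\delta\,n$, which explains the exponent $3/2$ in Theorem \ref{thlin}. The multiplicity estimate shows that this choice works for every $U$, up to a harmless kernel.

For fixed $n$, the inequality we obtain is valid for algebraic points of all degrees. It says that a modified height function is bounded from below. Zhang's theorem transfers this bound to subvarieties, and Theorem \ref{thvar} follows.

\section{The multiplicity estimate}\label{seczero}

Let $b,n,Q,J,\delta,T$ be positive integers. We put
$$\cK=\{Q,2Q,\ldots,JQ\},\qquad\mu_0=b\big(\delta+QJ(J+1)\big),$$
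and we let $V$ be the complex vector space with basis $u^iz^j$, for $0\leq i<b$ and $|j|\leq n$. Suppose we are given, for $1\leq l\leq\delta$:
\begin{itemize}
\item an element $\phi_l(u,z)$ of $V$;
\item a rational function $\omega_l(w)$, bounded at infinity, whose poles are simple and are $Q$-th roots of unity different from $1$;
\item for each $k\in\cK$, a linear form $\lambda_{k,l}$ on $\C[c]$.
\end{itemize}
For $k\in\cK$ and $0\leq q<b$ we define, near $v=0$,
\begin{equation}\label{eqFkq}
F_{k,q}(v)=\sum_{l=1}^\delta\Big(\frac1k\int_0^v\omega_l(e^{c/k})(v-c)^q\phi_l(v-c,e^v)\,\dd c+\lambda_{k,l}\big((v-c)^q\phi_l(v-c,e^v)\big)\Big).
\end{equation}
The poles of $c\mapsto\omega_l(e^{c/k})$ lie in $2\pi\ii\Z\setminus\{0\}$, because $Q$ divides $k$.

\begin{Prop}\label{propzero}
Assume that $bJT>8n\mu_0+\mu_0^2$. Assume also that for every $(k,q)$ there is a linear combination $E_{k,q}$ of the functions $e^{mv/k}$, with $m\in\Z$ and $|m|\leq4kn$, such that $F_{k,q}-E_{k,q}=O(v^{T+1})$ at $0$. Then $\sum_l\omega_l(w)\phi_l(u,z)$ does not depend on $w$.
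\end{Prop}

\begin{proof}
Suppose the contrary. Then for some monomial $u^iz^j$, its coefficient $\omega(w)$ in this sum is not constant. Since $\omega$ is bounded at infinity, it has a pole.

\medskip\noindent{\bf Step 1:} Recombination.

Let $\cV_1$ be the span of the functions $(\partial_u^i\phi_l)(v,e^v)$. It has dimension at most $\delta b$, and by Taylor's formula it contains the coefficients of $\phi_l(v-c,e^v)$ as a polynomial in $c$. Put
$$G_{k,q}=\sum_{r=0}^q\binom qr(-1)^rv^{q-r}(F_{k,r}-E_{k,r})=O(v^{T+1}).$$
Write $E_{k,r}=\sum_{\alpha\bmod k}E_{k,r,\alpha}$ according to the class of $m$ modulo $k$, and let
$$E^*_{k,q,\alpha}=\sum_{r=0}^q\binom qr(-1)^rv^{q-r}E_{k,r,\alpha}.$$
Since $c=v-(v-c)$, the binomial formula gives
\begin{equation}\label{eqG}
G_{k,q}(v)\equiv\frac1k\int_0^v\sum_lc^q\omega_l(e^{c/k})\phi_l(v-c,e^v)\,\dd c-\sum_{\alpha\bmod k}E^*_{k,q,\alpha}(v)\pmod{\cV_1}.
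\end{equation}

\medskip\noindent{\bf Step 2:} The $bJ$ functions $G_{k,q}$ are linearly independent.

Consider a relation $\sum y_{k,q}G_{k,q}=0$. Put $P_k(c)=\sum_qy_{k,q}c^q$ and $\kappa_l(c)=\sum_kk^{-1}P_k(c)\omega_l(e^{c/k})$. By \eqref{eqG}, the function $\int_0^v\sum_l\kappa_l(c)\phi_l(v-c,e^v)\,\dd c$ is entire. Its variation around a point $c_0\in2\pi\ii\Z$ is $2\pi\ii\sum_l(\Res_{c_0}\kappa_l)\,\phi_l(v-c_0,e^v)$, so this expression vanishes identically. As $v$ and $e^v$ are algebraically independent, we have $\sum_l(\Res_{c_0}\kappa_l)\phi_l=0$ in $V$.

For real $x$, let $\varrho(x)$ be the residue of $c\mapsto\omega(e^c)$ at $2\pi\ii x$. The function $\varrho$ is $1$-periodic, supported in $Q^{-1}\Z$, and not identically zero. Taking the coefficient of $u^iz^j$ in the previous relation, we get
$$\sum_{k\in\cK}P_k(2\pi\ii m)\,\varrho(m/k)=0\qquad\text{for all }m\in\Z.$$
Let $x_0$ be the least positive number with $\varrho(x_0)\neq0$. If the relation is non-trivial, let $k_0$ be the least $k$ with $P_k\neq0$. Take any $m\equiv k_0x_0\bmod QJ!$. For $k>k_0$ we have $\varrho(m/k)=\varrho(k_0x_0/k)=0$, whereas $\varrho(m/k_0)\neq0$. Thus $P_{k_0}$ has infinitely many roots, which is impossible.

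\medskip\noindent{\bf Step 3:} A space stable under translation.

We now work in the half-plane $\Re v>0$, where all our functions are holomorphic. Let $\cV$ be spanned by $\cV_1$, by the $E^*_{k,q,\alpha}$, and by the integrals
$$I_{k,q,\alpha}(v)=\int_1^v\sum_lc^q\omega_l(e^{(c+2\pi\ii\alpha)/k})\phi_l(v-c,e^v)\,\dd c,$$
where $k\in\cK$, $0\leq q<b$ and $\alpha$ runs modulo $k$. Its dimension $\mu$ is at most $\delta b+2b\sum_{k\in\cK}k=\mu_0$. Moving the lower end of one of these integrals only adds an element of $\cV_1$. Hence $\cV$ contains the functions $G_{k,q}$.

The space $\cV$ is stable under $v\mapsto v+2\pi\ii$. For $\cV_1$ this follows from Taylor's formula. For the other generators we have
\begin{align*}
E^*_{k,q,\alpha}(v+2\pi\ii)&=e^{2\pi\ii\alpha/k}\sum_{r=0}^q\binom qr(2\pi\ii)^{q-r}E^*_{k,r,\alpha}(v),\\
I_{k,q,\alpha}(v+2\pi\ii)&\equiv\sum_{r=0}^q\binom qr(2\pi\ii)^{q-r}I_{k,r,\alpha+1}(v)\pmod{\cV_1}.
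\end{align*}
Therefore the Wronskian $\cW\neq0$ of a basis of $\cV$ satisfies $\cW(v+2\pi\ii)=e^{2\pi\ii\beta}\cW(v)$ for some $\beta\in\C$.

\medskip\noindent{\bf Step 4:} Counting the zeros of $\cW$.

Choose a basis of $\cV$ among the generators, starting with a basis of $\cV_1$. By Taylor's formula, each integral $I_{k,q,\alpha}$ has the form $\sum_{l,i}A_{l,i}(v)(\partial_u^i\phi_l)(v,e^v)$, where
$$A_{l,i}'(v)=\frac{(-v)^i}{i!}\,v^q\,\omega_l(e^{(v+2\pi\ii\alpha)/k}).$$
Differentiate this expression by Leibniz' rule. The terms in which $A_{l,i}$ is not differentiated form a combination of the columns of the Wronskian that come from $\cV_1$, so they can be dropped. All remaining entries of the determinant are meromorphic on $\C$, with poles in $2\pi\ii\Z$. For $|\Re v|\geq1$ they are $O(|v|^{c_0}e^{4n|\Re v|})$, for some $c_0$. Hence $\cW$ is meromorphic on $\C$ with poles in $2\pi\ii\Z$, and
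\begin{equation}\label{eqgrowth}
\cW(v)=O\big(|v|^{c_0\mu}e^{4n\mu|\Re v|}\big)\qquad\text{for }|\Re v|\geq1.
\end{equation}

Next, use a basis made of the $G_{k,q}$ and of some generators; this multiplies $\cW$ by a non-zero constant. As $v\to0$ through positive values, the derivatives of order less than $\mu$ are $O(v^{T+1-\mu})$ for the $G_{k,q}$. They are $O(v^{-\mu})$ for the generators, since $A'_{l,i}$ has at most a simple pole at $0$. Thus
$$\ord_0\cW\geq bJT-\mu^2>8n\mu .$$
By Step 3, $\cW$ is then entire, and $\cW(v)=e^{\beta v}\sum_{m\in\Z}a_me^{mv}$. Cauchy's inequality and \eqref{eqgrowth} show that $a_m=0$ unless $|m+\Re\beta|\leq4n\mu$. So $\cW$ is an exponential times a non-zero polynomial in $e^v$ of degree at most $8n\mu$. This contradicts the lower bound for $\ord_0\cW$.
\end{proof}

\section{Diophantine part}\label{secdio}

\subsection{The main theorem and its consequences}\label{secmain}

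Let $N\geq1$, $p\in\{0,1\}$ and $a\geq2$. Put $\cS=\{s\in\Z,\ 2\leq s\leq a,\ s\equiv p\bmod2\}$ and $M=N+\#\cS$. We write a vector of $\C^M$ as $x=(g,\eta)$, where $g=(g(1),\ldots,g(N))$ is viewed as an $N$-periodic function on $\Z$, and $\eta=(\eta_s)_{s\in\cS}$. We let
$$g^\sharp(m)=g(m)-(-1)^pg(-m).$$
Let $f:\Z\to\C$ be $N$-periodic with $f^\sharp\neq0$, and put
$$\theta=\big(f,(L(f,s))_{s\in\cS}\big)\in\C^M,\qquad\gamma=\frac{\|f^\sharp\|}{2\|f\|}\in(0,1].$$
For a Dirichlet character, $f^\sharp\neq0$ means that $f$ and $p$ have opposite parities, and then $\gamma=1$. If $f^\sharp=0$, each $L(f,s)$ with $s\in\cS$ is $\pi^s$ times a combination of values of $f$ with algebraic coefficients. That case is a question about $\pi$, and we leave it aside.

We embed the Grassmannian of $\delta$-dimensional subspaces in $\P(\bigwedge^\delta\C^M)$. Degrees and heights refer to this embedding.

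\begin{Th}\label{thmain}
There is an effectively computable absolute constant $C_0$ with the following property. Let $0<\eps\leq1$ and $\delta\geq1$. Let $Z$ be an irreducible closed subvariety over $\Q$ of this Grassmannian, of dimension $t$ and degree $D$. Assume that
\begin{equation}\label{eqhyp}
(t+1)^2D\,\delta\,\big(N+\sqrt{N\delta}\big)\leq\frac{\eps^2a}{C_0\log a}.
\end{equation}
Then every $U\in Z(\C)$ satisfies
$$\dist(\theta,U)\geq\gamma^{2(t+1)D}\,e^{-a^3-(1+\eps)h(Z)}.$$
\end{Th}

Take $N=p=1$, $f=1$ and $C=2C_0$, so that $\theta=\theta_a$ and $\gamma=1$. Theorem \ref{thvar} is the case $\delta=1$. Theorem \ref{thlin} is the case where $Z$ is the set of conjugates of $U$: then $t=0$, $D\leq d$ and $h(Z)=D\log H(U)$.

\begin{Cor}\label{cordim}
Let $K\subset\C$ be a number field of degree $d$, and assume $f^\sharp\neq0$. If $a$ is large enough in terms of $N$ and $d$, then
$$\dim_K\Span_K\{L(f,s),\ s\in\cS\}\geq\Big(\frac{a}{2C_0\,d\sqrt N\log a}\Big)^{2/3}-N.$$
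\end{Cor}

\begin{proof}
Let $\delta$ be the dimension of the $K$-span of all coordinates of $\theta$. Then $\theta$ lies in a subspace of dimension $\delta$ defined over $K$, so that $d\delta(N+\sqrt{N\delta})>a/(C_0\log a)$. For large $a$ this forces $\delta\geq N$, and hence $2d\sqrt N\delta^{3/2}>a/(C_0\log a)$. Discarding the values of $f$ lowers the dimension by at most $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmes}]
Put $\xi=e^{-2a^3}X^{-a}$ and $Y=\sqrt MX$. Let $F\subset\Q^M$ be spanned by the integer vectors $y$ with entries bounded by $X$ such that $|y\cdot\theta_a|<\xi$. We may assume that $r=\dim F$ is positive. Let $\varpi$ be the exterior product of $r$ such vectors forming a basis of $F$, and let $U=F^\perp$. Then $H(U)=H(F)\leq\|\varpi\|\leq Y^r$. Contracting $\varpi$ with $\theta_a$ gives $\dist(\theta_a,U)\|\varpi\|\leq r\xi Y^{r-1}$. Since $2r-1\leq a$, we obtain
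$$\dist(\theta_a,U)H(U)^2\leq M\xi Y^a<e^{-a^3}.$$
In particular $\dist(\theta_a,U)<1/\|\theta_a\|$, so that $U\neq0$ and $F$ does not contain the first coordinate vector. Theorem \ref{thlin} with $\eps=d=1$ shows that $F$ has codimension greater than $(a/(C\log a))^{2/3}$. Complete the first coordinate vector, with other coordinate vectors, to a basis of a complement of $F$. Any set $I$ of the required size, taken among their indices, is suitable.
\end{proof}

\subsection{The linear forms}\label{secforms}

In \S\S\ref{secforms}--\ref{secsize} we assume that $N,\delta\leq a/30$, which follows from \eqref{eqhyp} if $C_0$ is large. Implied constants are absolute and effective. For an integer $n\geq a^2$ we let
\begin{equation}\label{eqpar}
Q=2N,\qquad b=\lfloor a/2\rfloor,\qquad J=\big\lceil\sqrt{\delta/Q}\,\big\rceil,\qquad T=25JQn .
\end{equation}
Notice that $JQ\leq2(N+\sqrt{N\delta})<a$. We keep the notation $\cK$ and $V$ of \S\ref{seczero}. The monomials are declared to be an orthonormal basis of $V$, and $n_1=b(2n+1)$ is its dimension.

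For an $N$-periodic function $g$, put $\widetilde g(m)=g(m)-2g(m/2)$, where the second term is omitted if $m$ is odd. This function has period $Q$ and mean value zero. Moreover $L(\widetilde g,s)=(1-2^{1-s})L(g,s)$ for $s\geq2$. We have
$$W_g(w):=\sum_{m\geq1}\widetilde g(m)w^m=\frac{\sum_{m=1}^{Q-1}\big(\widetilde g(1)+\cdots+\widetilde g(m)\big)w^m}{1+w+\cdots+w^{Q-1}} .$$
Let $\rho=(2Q)^{-2}$. At distance at most $\rho$ from the segment $[0,1]$, the denominator has modulus at least $3/4$, and therefore
\begin{equation}\label{eqW}
|W_g(w)|\leq8Q^2\max|g|.
\end{equation}
Since $W_g(1/w)=-\sum_{m\geq0}\widetilde g(-m)w^m$ near $0$, we have
\begin{equation}\label{eqomega}
\omega_g(w):=\tfrac12\big(W_g(w)+(-1)^pW_g(1/w)\big)=\tfrac12\big(W_{g^\sharp}(w)-(-1)^p\,\widetilde g(0)\big).
\end{equation}
The function $\omega_g$ is of the type considered in \S\ref{seczero}. It is constant only if $g^\sharp=0$, because a periodic function can be recovered inductively from the coefficients of its series $W$.

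To $x=(g,\eta)\in\C^M$ we attach a linear form $\Lambda_x$ on $X^{-a}\C[X]$, which depends linearly on $x$. For $1\leq s\leq a$ we let $\Lambda_x(X^{-s})=(1-2^{1-s})\eta_s$ if $s\in\cS$, and $\Lambda_x(X^{-s})=0$ otherwise. On polynomials it is defined by
$$\sum_{r\geq0}\Lambda_x(X^r)\frac{v^r}{r!}=\omega_g(e^v).$$
Equivalently, $\Lambda_x\big(\binom Xr\big)$ is the $r$-th Taylor coefficient of $\omega_g$ at $w=1$. Checking on monomials, we see that for every $P\in X^{-a}\C[X]$,
\begin{equation}\label{eqabel}
\Lambda_\theta(P)=\frac12\lim_{w\to1^-}\sum_{m\geq1}\widetilde f(m)\big(P(m)+(-1)^pP(-m)\big)w^m-\xi_1\Res_0P,
\end{equation}
where $\xi_1=\sum_{m\geq1}\widetilde f(m)/m$ if $p=1$, and $\xi_1=0$ if $p=0$.

For $k\in\cK$, $0\leq q<b$ and $B\in\C[X]$, we define a linear form on $V\otimes\C^M$ by
\begin{equation}\label{eqell}
\ell_{k,q,B}(u^iz^j\otimes x)=(i+q)!\,k^{i+q}\,\Lambda_x\big(X^{-i-q-1}B(X+kj)\big).
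\end{equation}
This makes sense because $i+q+1\leq a$. The polynomials
$$B_{k,r}(X)=\binom{X+4kn}{r},\qquad8kn<r\leq T,$$
form a basis of the space of polynomials of degree at most $T$ that vanish at all integers of $[-4kn,4kn]$. Finally, let
$$\Delta=\gcd\big(T!,\ \mathrm{lcm}(1,\ldots,T)^a\big).$$
We denote by $\cA$ the linear map on $V\otimes\C^M$ whose coordinates are the forms $2^aQ^{T+1}\Delta\,\ell_{k,q,B_{k,r}}$, for $k\in\cK$, $0\leq q<b$ and $8kn<r\leq T$.

\subsection{Application of the multiplicity estimate}\label{secker}

Let $U_0=\{(g,\eta)\in\C^M,\ g^\sharp=0\}$. The map $g\mapsto g^\sharp/2$ is an orthogonal projection, and $\|\theta\|^2\leq2a\|f\|^2$. Hence
\begin{equation}\label{eqU0}
\dist(\theta,U_0)=\frac{\|f^\sharp\|}{2\|\theta\|}\geq\frac\gamma a .
\end{equation}

\begin{Prop}\label{propker}
For every subspace $U\subset\C^M$ of dimension $\delta$, we have $\ker\cA\cap(V\otimes U)\subset V\otimes U_0$.
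\end{Prop}

\begin{proof}
Let $y=\sum_{l=1}^\delta\phi_l\otimes x_l$ belong to $\ker\cA$, with $x_l=(g_l,\eta_l)$. Consider the series
$$F_{k,q}(v)=\sum_{r\geq0}\ell_{k,q,X^r}(y)\frac{(v/k)^r}{r!}.$$
Put $s=i+q$. The contribution of $u^iz^j\otimes x$ to this series is
$$e^{jv}\,s!\,k^s\sum_{r\geq0}\Lambda_x(X^{r-s-1})\frac{(v/k)^r}{r!}=e^{jv}\Big(\lambda_{k,x}\big((v-c)^s\big)+\frac1k\int_0^v(v-c)^s\omega_g(e^{c/k})\,\dd c\Big),$$
where $\lambda_{k,x}$ is a linear form on $\C[c]$ such that $\lambda_{k,x}((-c)^r)=r!\,k^r\Lambda_x(X^{-r-1})$ for $0\leq r<a$. Indeed, the terms with $r\leq s$ give the first summand, and the others give the integral. Thus $F_{k,q}$ has the form \eqref{eqFkq}, with $\omega_l=\omega_{g_l}$.

On polynomials of degree at most $T$, the linear form $B\mapsto\ell_{k,q,B}(y)$ kills those that vanish at the integers of $[-4kn,4kn]$. It is therefore a combination $B\mapsto\sum_{|m|\leq4kn}e_mB(m)$ of evaluations. This means that $F_{k,q}(v)-\sum_me_me^{mv/k}=O(v^{T+1})$.

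By \eqref{eqpar} we have $\mu_0\leq3bQJ^2\leq3a(\delta+Q)<n/3$. It follows that
$$bJT=25bQJ^2n\geq\tfrac{25}3\mu_0n>8n\mu_0+\mu_0^2 .$$
By Proposition \ref{propzero}, $\sum_l\omega_{g_l}(w)\phi_l$ does not depend on $w$. Applying \eqref{eqomega} to the coefficient of each monomial, we get $\sum_l\phi_l\otimes g_l^\sharp=0$. This says that $y\in V\otimes U_0$.
\end{proof}

\subsection{Denominators and sizes}\label{secsize}

\begin{Prop}\label{propsize}
There is an absolute constant $c_1\geq1$ such that, with $\cH=c_1T\log a$:
\begin{itemize}
\item[$(i)$] The matrix of $\cA$ has integer entries, and its operator norm is at most $e^{\cH}$.
\item[$(ii)$] If $\nu>T$ and $\phi\in V$ is such that $\phi(u,e^u)=O(u^\nu)$ at $0$, then
$$\|\cA(\phi\otimes\theta)\|\leq2^{-\nu}e^{\cH}\|\phi\|\,\|\theta\|.$$
\end{itemize}
\end{Prop}

\begin{proof}
The numbers of rows and columns of $\cA$ are $T^{O(1)}$, so it is enough to bound each entry in $(i)$ and each coordinate in $(ii)$.

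We first show that $\log\Delta=O(T\log a)$. Each prime up to $T/a$ contributes at most $a\log T$. Since $T\geq a^2$, Chebyshev's estimate bounds their total contribution by $O(T)$. A prime $\ell$ in $(T/a,T]$ contributes at most $T(\log\ell)/(\ell-1)$, and by Mertens' estimate these terms add up to $O(T\log a)$.

\medskip

$(i)$ Let $\cM$ be the $\Z$-module spanned by the $\binom Xr$ for $0\leq r\leq T$. We denote by $\|\cdot\|_{\cM}$ the sum of the absolute values of the coordinates in this basis. Put $\nabla P=(P(X)-P(0))/X$. For $r\geq1$ we have
$$\nabla\binom Xr=\frac1r\sum_{r'=0}^{r-1}(-1)^{r-1-r'}\binom X{r'} .$$
Hence $\nabla$ does not increase $\|\cdot\|_{\cM}$, and $\mathrm{lcm}(1,\ldots,T)\,\nabla$ maps $\cM$ into itself. Moreover $T!\,\cM\subset\Z[X]$, and $\nabla$ preserves $\Z[X]$. Therefore $\Delta\nabla^s\cM\subset\cM$ for $0\leq s\leq a$.

Let $P=B_{k,r}(X+kj)$. By Vandermonde's identity, $P\in\cM$ and $\|P\|_{\cM}\leq2^{5kn}\leq2^T$. For $1\leq s\leq a$ we have
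$$X^{-s}P=\nabla^sP+\sum_{s'=0}^{s-1}(\nabla^{s'}P)(0)\,X^{s'-s}.$$
Now let $x$ be a coordinate vector of $\C^M$. The values of $\Lambda_x$ on negative powers of $X$ lie in $2^{-a}\Z\cap[0,1]$. For $r'\leq T$, the number $\Lambda_x\big(\binom X{r'}\big)$ lies in $(2Q^{T+1})^{-1}\Z$, because the denominator of $W_{g^\sharp}$ takes the value $Q$ at $w=1$. It is $e^{O(T\log a)}$ by \eqref{eqW}, \eqref{eqomega} and Cauchy's inequality. Since $(i+q)!\,k^{i+q}\leq a^{2a}$, assertion $(i)$ follows.

\medskip

$(ii)$ Let $B=B_{k,r}$ and $W^\pm(w)=\sum_{m\geq1}\widetilde f(m)B(\pm m)w^m$. We have $B(m)=\binom{m+m_0}r$ with $m_0=4kn$, and $B(-m)=(-1)^r\binom{m+m_0}r$ with $m_0=r-4kn-1$. In both cases $0\leq m_0\leq T$ and $r-m_0>4kn$. Moreover
$$\sum_{m\geq1}\widetilde f(m)\binom{m+m_0}rw^m=\frac{w^{r-m_0}}{r!}\frac{\dd^r}{\dd w^r}\big(w^{m_0}W_f(w)\big).$$
So \eqref{eqW} and Cauchy's inequality yield
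\begin{equation}\label{eqWB}
|W^\pm(w)|\leq e^{O(T\log a)}\|\theta\|\,w^{4kn}\qquad(0\leq w\leq1).
\end{equation}

Let $\varphi(u)=\phi(u,e^u)$. We claim that
\begin{multline}\label{eqint}
\ell_{k,q,B}(\phi\otimes\theta)=\frac1{2k}\int_0^\infty\Big(u^q\varphi(u)W^+(e^{-u/k})-(-1)^p(-u)^q\varphi(-u)W^-(e^{-u/k})\Big)\dd u\\
-\xi_1\Big[B\Big(k\frac{\dd}{\dd u}\Big)\big(u^q\varphi(u)\big)\Big]_{u=0}
\end{multline}
for every $\phi\in V$. By linearity we may take $\phi=u^iz^j$. Put $s=i+q$ and apply \eqref{eqabel} to $P=X^{-s-1}B(X+kj)$. In the sum of the terms $P(m)$, substitute $m'=m+kj$. We have $\widetilde f(m)=\widetilde f(m')$ because $Q$ divides $k$, and only the integers $m'>4kn$ contribute. For them,
$$\frac{s!\,k^s}{(m'-kj)^{s+1}}=\frac1k\int_0^\infty u^se^{ju}e^{-m'u/k}\,\dd u .$$
The bound \eqref{eqWB} allows us to let $w\to1$ under the integral sign, and we obtain the term with $W^+$. The terms $P(-m)$, with $m'=m-kj$, give the term with $W^-$ in the same way. Finally $s!\,k^s\Res_0P=k^sB^{(s)}(kj)$, which is the bracket in \eqref{eqint}. This proves the claim.

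Assume now that $\varphi(u)=O(u^\nu)$ with $\nu>T$. Then the bracket vanishes. Writing $\phi=\sum c_{ij}u^iz^j$, we have for real $u$
$$|\varphi(u)|\leq\sum_{i,j}|c_{ij}|\,|u|^i\sum_{r'\geq\nu-i}\frac{(n|u|)^{r'}}{r'!}\leq2^{b-\nu}e^{2n|u|}\sum_{i,j}|c_{ij}|\,|u|^i .$$
Since $i+q\leq n$, it follows that $|u^q\varphi(u)|\leq2^{b-\nu}\sqrt{n_1}\,\|\phi\|e^{3n|u|}$. Together with \eqref{eqWB} and \eqref{eqint}, this proves $(ii)$.
\end{proof}

\subsection{A criterion for distances to subvarieties}\label{seccrit}

We first recall two facts on heights. We work over $K_0=\Q(\ii)$, so that metrics need not be invariant under complex conjugation. Let $E=\bigwedge^\delta\C^M$, and let $\chi$ be a smooth real function on $\P(E)$ such that the form $\Omega_\chi=dd^c\log(\|\varpi\|^2e^{-2\chi})$ is positive. Here $dd^c$ is normalized so that lines have area $1$. Replacing $\|\varpi\|$ with $\|\varpi\|e^{-\chi}$ at the infinite place of $K_0$ defines a height $h_\chi$, which we normalize so that $h_0=h$. For a point $z$ defined over a number field $K\supset K_0$, we have
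$$h_\chi(z)=\log H(z)-\frac1{[K:K_0]}\sum_\sigma\chi(\sigma z),$$
where $\sigma$ runs through the $K_0$-embeddings of $K$ in $\C$.

Let $Z$ be a closed subvariety of $\P(E)$ over $\Q$, of pure dimension $t$ and degree $D$. The formula for a change of metric \cite[\S3.2]{BGS} reads
\begin{equation}\label{eqchange}
h_\chi(Z)=h(Z)-\sum_{j=0}^t\int_{Z(\C)}\chi\,\Omega_\chi^j\wedge\Omega_0^{t-j}.
\end{equation}
Zhang's theorem on successive minima (\cite[Theorem 5.2]{Zh1}, \cite[Theorem 1.10]{Zh2}), applied to each component of $Z$ over $K_0$, implies that
\begin{equation}\label{eqZhang}
h_\chi(Z)\geq(t+1)D\inf_{z\in Z(\overline\Q)}h_\chi(z).
\end{equation}

\begin{Prop}\label{propcrit}
Let $V=\C^{n_1}$, let $0<\nu<n_1$ be an integer, and let $\cH\geq0$. Let $\theta\in\C^M\setminus\{0\}$, and let $U_0\subset\C^M$ be a subspace with $\dist(\theta,U_0)\geq\gamma_0>0$. Let $\cA$ be a linear map on $V\otimes\C^M$, given by an integer matrix of operator norm at most $e^{\cH}$. Assume that:
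\begin{itemize}
\item[$(i)$] $\|\cA(\phi\otimes\theta)\|\leq2^{-\nu}e^{\cH}\|\phi\|\,\|\theta\|$ for all $\phi$ in a subspace $V'\subset V$ of codimension $\nu$;
\item[$(ii)$] $\ker\cA\cap(V\otimes U)\subset V\otimes U_0$ for every subspace $U\subset\C^M$ of dimension $\delta$.
\end{itemize}
Let $Z$ be an irreducible closed subvariety over $\Q$ of the Grassmannian of $\delta$-dimensional subspaces, of dimension $t$ and degree $D$. Let $2^{-\nu}\leq\xi<1/2$, and suppose that some $U_1\in Z(\C)$ satisfies $\dist(\theta,U_1)\leq\xi2^{-\nu}$. Then
$$\Big(1-\frac\nu{n_1}\Big)^{t+1}(1-4\xi^2)^t\log(\xi2^\nu)\leq h(Z)+(t+1)D\Big(\delta\cH+\log\frac4{\gamma_0}\Big).$$
\end{Prop}

\begin{proof}
We may assume $\|\theta\|=1$. Put $\tau=\nu/n_1$.

\medskip\noindent{\bf Step 1:} Singular values.

Let $U\subset\C^M$ have dimension $\delta$, and let $\psi=\dist(\theta,U)$. Denote by $\Pi(U)$ the product of the non-zero singular values of the restriction of $\cA$ to $V\otimes U$. We claim that
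\begin{equation}\label{eqPi}
\Pi(U)\leq e^{\delta n_1\cH}\Big(\frac4{\gamma_0}\max(2^{-\nu},\psi)\Big)^{n_1-\nu}.
\end{equation}
There are at most $\delta n_1$ non-zero singular values, each at most $e^{\cH}$. This proves the claim if $\psi>\gamma_0/2$.

Otherwise, let $\theta'$ be the orthogonal projection of $\theta$ on $U$. For $\phi\in V'$ we have $\|\cA(\phi\otimes\theta')\|\leq e^{\cH}(2^{-\nu}+\psi)\|\phi\|$. By $(ii)$, the distance from $\phi\otimes\theta'$ to the kernel of the restriction is at least $(\gamma_0-\psi)\|\phi\|\geq\gamma_0\|\phi\|/2$. Project $V'\otimes\theta'$ on the orthogonal complement of this kernel in $V\otimes U$. We obtain a space of dimension $n_1-\nu$ on which $\cA$ has norm at most $2e^{\cH}(2^{-\nu}+\psi)/\gamma_0$. By the min-max principle, $n_1-\nu$ of the non-zero singular values satisfy this bound, and \eqref{eqPi} follows.

\medskip\noindent{\bf Step 2:} Algebraic points.

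Suppose now that $U$ is defined over a number field $K\supset K_0$. Let $S=V\otimes U$ and $S'=S\cap\ker\cA$. Choose a basis $y_1,\ldots,y_s$ of $S$ over $K$ whose first $r$ vectors span $S'$. At each place of $K$, the ratio
$$\frac{\|y_1\wedge\cdots\wedge y_r\|\ \|\cA y_{r+1}\wedge\cdots\wedge\cA y_s\|}{\|y_1\wedge\cdots\wedge y_s\|}$$
does not depend on the choice of such a basis, even over the completion. At a finite place it is at most $1$, as one sees with a basis of the integral points of $S$ that extends one of $S'$. At the place given by an embedding $\sigma$ it equals $\Pi(\sigma U)$, as one sees with an orthonormal basis.

We have $H(S)=H(U)^{n_1}$. Since $\cA$ is real, conjugate embeddings give the same value of $\Pi$. Therefore
$$1\leq H(S')H(\cA S)\leq H(U)^{n_1}\prod_\sigma\Pi(\sigma U)^{1/[K:K_0]},$$
where $\sigma$ runs through the $K_0$-embeddings. Combining this with \eqref{eqPi}, we get
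\begin{equation}\label{eqpoints}
\log H(U)+\frac{1-\tau}{[K:K_0]}\sum_\sigma\log\max\big(2^{-\nu},\dist(\theta,\sigma U)\big)\geq-\delta\cH-\log\frac4{\gamma_0}.
\end{equation}

\medskip\noindent{\bf Step 3:} A modified height.

Decompose $\varpi\in E$ as $\varpi'+\varpi''$, where $\varpi'$ lies in $\theta\wedge\bigwedge^{\delta-1}\C^M$ and $\varpi''$ is orthogonal to this subspace. Define a second Hermitian norm by
$$\|\varpi\|_*^2=4^{-\nu}\|\varpi'\|^2+\|\varpi''\|^2.$$
Put $\lambda=\log(\|\varpi\|/\|\varpi\|_*)\geq0$ and $\chi=(1-\tau)\lambda$. Then $\Omega_\lambda$ is the Fubini--Study form of $\|\cdot\|_*$, and $\Omega_\chi=(1-\tau)\Omega_\lambda+\tau\Omega_0$ is positive.

If $\varpi$ is a Pl\"ucker vector of $U$, then $\|\varpi''\|=\|\varpi\wedge\theta\|=\dist(\theta,U)\|\varpi\|$. Hence $e^{-\lambda(U)}\geq\max(2^{-\nu},\dist(\theta,U))$. By \eqref{eqpoints}, we have $h_\chi\geq-\delta\cH-\log(4/\gamma_0)$ at all algebraic points of the Grassmannian. All integrals in \eqref{eqchange} are non-negative. Keeping the one with $j=t$ and using \eqref{eqZhang}, we obtain
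\begin{equation}\label{eqintZ}
(1-\tau)^{t+1}\int_{Z(\C)}\lambda\,\Omega_\lambda^t\leq h(Z)+(t+1)D\Big(\delta\cH+\log\frac4{\gamma_0}\Big).
\end{equation}

\medskip\noindent{\bf Step 4:} The mass of $Z$ near $U_1$.

Let $\varpi_1$ be a Pl\"ucker vector of $U_1$ with $\|\varpi_1\|_*=1$. Our assumption on $U_1$ gives $\|\varpi_1''\|_*\leq\xi$. Let $\mathcal B\subset\P(E)$ be the set of classes of the vectors $\varpi$ with $\|\varpi\|_*=1$ and $|\langle\varpi,\varpi_1\rangle_*|\geq2\xi$. For such a vector we have $\|\varpi'\|_*\geq2\xi-\xi=\xi$. Therefore $\lambda\geq\log(\xi2^\nu)$ on $\mathcal B$.

Take affine coordinates $z$ centred at $\varpi_1$ in which $\Omega_\lambda=dd^c\log(1+|z|^2)$. Then $\mathcal B$ is the ball $|z|\leq r_0$, where $1+r_0^2=(2\xi)^{-2}$. Stokes' formula and Lelong's inequality for an analytic set through the centre (see \cite[Chapter III, \S5]{Dem}) give
$$\int_{Z(\C)\cap\mathcal B}\Omega_\lambda^t=(1+r_0^2)^{-t}\int_{Z(\C)\cap\mathcal B}(dd^c|z|^2)^t\geq\Big(\frac{r_0^2}{1+r_0^2}\Big)^t=(1-4\xi^2)^t .$$
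Inserting these two bounds in \eqref{eqintZ} proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thmain}}

We take $C_0=20000\,c_1$, with $c_1$ as in Proposition \ref{propsize}. Then \eqref{eqhyp} implies that $a\geq20000$ and $N,\delta\leq a/30$. For $n\geq a^2$ we use the construction of \S\ref{secforms}, and we put
$$\nu=\Big\lceil\frac{\eps bn}{4(t+1)}\Big\rceil,\qquad R=\nu\log2,\qquad Y=h(Z)+(t+1)D\log\frac{4a}\gamma .$$
We have $T\leq50(N+\sqrt{N\delta})n$ and $a\leq3b$. So \eqref{eqhyp} gives
\begin{equation}\label{eqcost}
(t+1)D\delta\cH\leq\frac{50c_1\eps^2an}{C_0(t+1)}\leq\frac{600c_1}{C_0}\,\eps\nu\leq\frac{\eps R}{20}.
\end{equation}
In particular $\nu>T$ and $\log a\leq\eps R/20$. It also follows that $\nu\leq\eps bn/(2(t+1))$, so that
$$(1-\nu/n_1)^{t+1}\geq1-\eps/4 .$$
Finally, \eqref{eqhyp} shows that $(1-4/a^2)^t\geq1-\eps/20$.

The condition $\phi(u,e^u)=O(u^\nu)$ defines a subspace of $V$ of codimension at most $\nu$. By Propositions \ref{propker} and \ref{propsize} and by \eqref{eqU0}, we may apply Proposition \ref{propcrit} with $\gamma_0=\gamma/a$ and $\xi=1/a$. If some $U\in Z(\C)$ satisfies $\dist(\theta,U)\leq e^{-R}/a$, this gives
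$$\Big(1-\frac\eps4\Big)\Big(1-\frac\eps{20}\Big)^2R\leq Y+\frac{\eps R}{20}.$$
Hence $(1-2\eps/5)R\leq Y$, and so $R\leq(1+\eps)Y$.

Now let $n\geq a^2$ be the least integer for which $R>(1+\eps)Y$. Then $\dist(\theta,U)>e^{-R}/a$ for all $U\in Z(\C)$. For $n=a^2$ we have $R\leq a^3/4$, and $R$ grows by at most $a$ when $n$ grows by $1$. Therefore $R\leq(1+\eps)Y+a^3/4$. Since $(t+1)D\leq a$, we conclude that
\begin{align*}
-\log\dist(\theta,U)&\leq(1+\eps)h(Z)+2(t+1)D\log\frac1\gamma+2a\log(4a)+\frac{a^3}4+\log a\\
&\leq(1+\eps)h(Z)+2(t+1)D\log\frac1\gamma+a^3 .
\end{align*}
This proves Theorem \ref{thmain}. \qed

\end{document}
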